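\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gnp}{G_{n,p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Sharp estimates and two-point concentration\\ for the zero forcing number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zero forcing number of a graph is the least number of black vertices from which all vertices can be blackened, if a black vertex with only one white neighbour may turn that neighbour black. We determine it for $\gnp$ up to an additive error $o(1/p)$ and rounding, whenever $np\to\infty$ and $p$ is bounded away from $1$. We show that it is concentrated on two values if also $p\gg n^{-2/3}\log^{4/3}n$, and that the exponent $2/3$ is best possible. Finally, we find the analogous formula for random regular graphs of large degree, answering a question of Kalinowski, Kam\v{c}ev and Sudakov.
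\end{abstract}

\section{Introduction}

Colour some vertices of a graph $G$ black and the others white. Whenever a black vertex has just one white neighbour, it may \emph{force} this neighbour to turn black. The initial black set is a \emph{zero forcing set} if every vertex can be made black in this way, and the \emph{zero forcing number} $Z(G)$ is the least size of such a set. The parameter arose in quantum control~\cite{bg} and as an upper bound on the nullity of symmetric matrices with a given graph~\cite{aim}. In a random graph nearly all vertices have to be black at the start, so we study
\[w(G)=|V(G)|-Z(G).\]

Throughout, $p=p(n)$ satisfies $np\to\infty$ and $p\le p_0$ for some constant $p_0<1$. Logarithms are natural, and
\[y=1-p,\qquad q=-\log(1-p),\qquad L=\log(nq).\]
Thus $q=\Theta(p)$ and $L\to\infty$. Kalinowski, Kam\v{c}ev and Sudakov~\cite{kks} proved, for $p\le 2/3$, that $w(\gnp)=(2+\sqrt2+o(1))L/q$ with high probability (whp). Earlier, Izhakian, Janson and Rhodes~\cite{ijr} had found the same constant for the largest triangular submatrix of a dense random matrix, and had asked for second-order terms and for two-point concentration. To our knowledge, only the leading term was known in either setting.

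Our first theorem finds the next two terms for graphs. Let $\rho=\rho(p)$ be the smallest positive zero of the deformed exponential function
\[\Phi(x)=\sum_{j\ge0}y^{\binom j2}\frac{(-x)^j}{j!},\]
and put
\[k_0=\frac{(2+\sqrt2)L-\sqrt2\log L+\sqrt2+\gamma}{q},\qquad\text{where}\quad \gamma=\log\frac{p}{q^2\rho\sqrt y}.\]
We will see that $\gamma$ is bounded, and that $\gamma\to1$ as $p\to0$.

\begin{THM}\label{thm:value}
For every fixed $\eps>0$, whp
\[\lfloor k_0-\eps/q\rfloor\le n-Z(\gnp)\le k_0+\eps/q.\]
\end{THM}

For $p=o(1)$ this reads
\[Z(\gnp)=n-\frac{(2+\sqrt2)\log(np)-\sqrt2\log\log(np)+1+\sqrt2+o(1)}{-\log(1-p)},\]
which matches the precision of Frieze's theorem on the independence number~\cite{frieze}. For constant $p$ it gives two explicit values, and a single one unless $k_0$ is close to an integer. For instance, $\rho(1/2)=1.4880\ldots$, and whp
\[Z(G_{n,1/2})=n-\left\lfloor(2+\sqrt2)\log_2n-\sqrt2\log_2\log_2n+0.9668\ldots+o(1)\right\rfloor.\]

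Two-point concentration in fact persists far beyond constant $p$.

\begin{THM}\label{thm:two}
If $p\gg n^{-2/3}\log^{4/3}n$, then there is an integer $z_0=z_0(n,p)$ such that whp $Z(\gnp)\in\{z_0,z_0+1\}$.
\end{THM}

For the independence number, such a statement was proved by Bollob\'as and Erd\H{o}s~\cite{be} and Matula~\cite{matula} for constant $p$, and by Bohman and Hofstad~\cite{bh} for $p>n^{-2/3+\eps}$. Those proofs locate the two values by moment calculations. Ours does not locate them, and rests instead on a lemma of Reimer~\cite{reimer}. An argument of Sah and Sawhney (see~\cite{bh}) shows that our range is optimal up to a factor $\log^{2/3}n$.

\begin{PROP}\label{prop:anti}
Let $p=o\big((\log n/n)^{2/3}\big)$, so that $\sigma=\log(np)/(np^{3/2})\to\infty$. For large $n$ there is $p'\in[p,2p]$ such that no interval of length $\sigma/10$ contains $Z(G_{n,p'})$ with probability at least $2/3$.
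\end{PROP}

The authors of~\cite{kks} also considered the random $d$-regular graph $G_{n,d}$ for a large constant $d$. They showed that $w(G_{n,d})$ has order $n\log d/d$ and asked for the constant. Bal, Bennett, English, MacRury and Pra\l at~\cite{bbemp} placed it between $1/2$ and $4$. We show that it is $2+\sqrt2$, and again obtain two further terms.

\begin{THM}\label{thm:reg}
For every $\eps>0$ there is $d_0$ such that, for each fixed $d\ge d_0$, whp
\[\left|\,n-Z(G_{n,d})-\frac nd\Big((2+\sqrt2)\log d-\sqrt2\log\log d+1+\sqrt2\Big)\right|\le\frac{\eps n}{d}.\]
\end{THM}

Theorem~\ref{thm:value} is proved in Section~\ref{sec:value}. Section~\ref{sec:two} deals with concentration, and Section~\ref{sec:reg} with regular graphs.

\section{The random graph}\label{sec:value}

Following~\cite{kks}, a \emph{$k$-witness} $W$ consists of \emph{rows} $s_1,\dots,s_k$ and \emph{columns} $t_1,\dots,t_k$, all vertices of $G$, such that $s_i\sim t_i$ for all $i$, while $s_i\ne t_j$ and $s_i\nsim t_j$ for $i<j$. We call $s_it_i$ the \emph{diagonal pairs} and $s_it_j$, $i<j$, the \emph{zero pairs}. The rows are necessarily distinct, and so are the columns. A vertex may be \emph{doubled}, that is, $s_i=t_j$ with $i>j$. The diagonal pairs form vertex-disjoint paths, and deleting any index leaves a witness.

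\begin{LEMMA}[\cite{bresar,kks}]\label{lem:witness}
$w(G)$ is the largest $k$ for which $G$ has a $k$-witness.
\end{LEMMA}
\begin{proof}
A chronological list of forces $s_i\to t_i$ is a witness. Conversely, given a witness, colour only its columns white. Then $s_1,\dots,s_k$ in turn force $t_1,\dots,t_k$.
\end{proof}

We first describe the plan. As observed in~\cite{ijr,kks}, roughly $L/q$ columns at the start of a witness and $L/q$ rows at its end can be found greedily, so one should count only what remains. To reach precision $o(1/q)$, we count this remainder with no ordering at all. The probability that its middle part can be ordered is essentially the probability that a random digraph is acyclic, which is where $\rho$ comes from. Orderings are used only inside the estimates, in the coarse form of blocks, much like the loose subwitnesses of~\cite{kks}.

In this section and the next, $k$ is an integer with $|k-k_0|=O(1/q)$, and
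\[a=\left\lfloor\frac{L-\frac12\log L}{q}\right\rfloor,\qquad r=k-2a,\qquad \ell=k-a.\]
Asymptotically, $qk$ equals $(2+\sqrt2)L$, $qa$ equals $L$, and $2\ell$ equals $\sqrt2k$. Moreover,
\begin{equation}\label{eq:ya}
k/n=O(Le^{-L}),\qquad ny^a=\Theta(\sqrt L/q).
\end{equation}

Call a pair of vertex sets $(S,T)$ \emph{triangular} if they are the sets of rows and columns of some witness. Let $\tau(b)$ be the probability of this for two fixed disjoint $b$-sets, and define $c_b$ by
\[\tau(b)=b!^2\,p^b\,y^{\binom b2}c_b.\]
The next lemma is proved at the end of the section.

\begin{LEMMA}\label{lem:rho}
We have $\rho=\Theta(1/p)$, and $ep\rho\to1$ as $p\to0$. If $pb\to\infty$, then $\rho^{-m}\le c_m\le\rho^{-m}e^{o(b)}$ uniformly for $0\le m\le b$.
\end{LEMMA}

We also need an estimate from~\cite{kks}.

\begin{LEMMA}\label{lem:phi}
Any $j$ rows and columns of a $k$-witness, counted together, span at most
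$\varphi(j)=j^2/4-\max(j-k,0)^2/2$ zero pairs. For each $\delta>0$ there is $c>0$ such that $q\varphi(j)\le(1-c)jL$ for all $j\le(\sqrt2-\delta)k$.
\end{LEMMA}
\begin{proof}
Let the index sets be $I$ and $I'$, and let $g=|I\cap I'|\ge j-k$. At most $|I||I'|-g^2/2$ pairs $(i,i')\in I\times I'$ have $i<i'$. With $x=j/k$, the ratio $\varphi(j)/(jk)$ is $x/4$ for $x\le1$ and $1-x/4-1/(2x)$ for $x\ge1$. It increases strictly up to $x=\sqrt2$, where it equals $1/(2+\sqrt2)$.
\end{proof}

A \emph{frame} is a quadruple $Q=(A,S,T,B)$ of disjoint vertex sets of sizes $a,r,r,a$. Its rows are $A\cup S$ and its columns are $T\cup B$. It is a \emph{subwitness} if $(S,T)$ is triangular and there are no edges from $A$ to $T\cup B$ or from $S$ to $B$. The expected number of subwitnesses is
\[\mu=\frac{(n)_{2\ell}}{a!^2}\,p^r\,y^{a^2+2ar+\binom r2}c_r,\]
where $(n)_j$ is the falling factorial. Put $\alpha=qa=L+O(\log L)$ and $\kappa=qk$. The exponent of $y$ equals $k^2/2-a^2-r/2$, and $(n)_{2\ell}=n^{2\ell}e^{o(k)}$. So Stirling's formula and Lemma~\ref{lem:rho} give
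\begin{align*}
q\log\mu&=2\alpha(L+1-\log\alpha)+(\kappa-2\alpha)(2L+\gamma)-\kappa^2/2+\alpha^2+o(L)\\
&=L^2+2L(1-\log L)-(\kappa-2L-\gamma)^2/2+o(L).
\end{align*}
Since $\kappa-2L-\gamma=\sqrt2(L+1-\log L)+q(k-k_0)$, we obtain
\begin{equation}\label{eq:mu}
\log\mu=-\sqrt2\,L(k-k_0)+o(k).
\end{equation}

Next we introduce the blocks. Let $M=\lceil\sqrt L\rceil$ and split $r=b_1+\dots+b_M$ as evenly as possible, so that $b_i=\Theta(\sqrt L/q)$. A \emph{layout} consists of pairwise disjoint sets $S_0,\dots,S_M$ and pairwise disjoint sets $T_1,\dots,T_{M+1}$, such that
\[|S_0|=|T_{M+1}|=a,\qquad |S_i|=|T_i|=b_i\ \ (1\le i\le M),\qquad S_i\cap T_j=\emptyset\ \ (i<j).\]
A vertex is doubled if it lies in two of the sets, and the layout is \emph{proper} if there is no such vertex. Its zero pairs are those in $S_i\times T_j$ with $i<j$. No unordered pair is listed twice: if $u\in S_i\cap T_{j'}$ and $v\in T_j\cap S_{i'}$ with $i<j$ and $i'<j'$, then $j'\le i<j\le i'<j'$. Hence every layout has the same number $z$ of zero pairs, and
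\begin{equation}\label{eq:z}
z=k^2/2-a^2-o(k^2),\qquad qz=2\ell L+o(kL).
\end{equation}

A layout is \emph{realised} if its zero pairs are non-edges and each block $(S_i,T_i)$ is triangular. Cutting the index set into intervals, every $k$-witness yields a realised layout, and every subwitness refines to a realised proper layout. There are $N=(n)_{2\ell}/(a!^2\prod b_i!^2)$ proper layouts, each realised with probability $\pi=y^z\prod\tau(b_i)$. By Lemma~\ref{lem:rho},
\[N\pi=\mu e^{o(k)}.\]

\begin{LEMMA}\label{lem:blocks}
\emph{(i)} A layout with $h$ doubled vertices is realised with probability at most $\pi e^{o(k)+O(h\sqrt L)}$.

\emph{(ii)} Two proper layouts with $j$ common vertices and $z'$ common zero pairs are both realised with probability at most $\pi^2e^{qz'+o(k)+O(j\sqrt L)}$.
\end{LEMMA}
\begin{proof}
Call the doubled vertices in (i), and the common vertices in (ii), exceptional. Consider a triangular block of size $b$ with $h'$ exceptional vertices, and let $g=\min(b,2h')$. Deleting $g$ indices, we find in it a triangular pair of disjoint $(b-g)$-sets without exceptional vertices. The probability that such a pair exists is at most
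\[\binom bg^2\tau(b-g)\le\tau(b)\,e^{o(b)}\,\frac{(\rho/p)^g}{g!^2}\,e^{qbg}\le\tau(b)\,e^{o(b)+O(h'\sqrt L)}.\]
Here we used $(\rho/p)^g/g!^2\le e^{2\sqrt{\rho/p}}=e^{O(1/p)}=e^{o(b)}$. These weaker events, one for each block, depend on disjoint sets of pairs containing no zero pair. Each exceptional vertex lies in at most two blocks, so both bounds follow by independence.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:value}]
Take $k=\lfloor k_0+\eps/q\rfloor+1$. At most $Ne^{o(k)}(\ell^2/n)^h/h!$ layouts have $h$ doubled vertices. By Lemma~\ref{lem:blocks}(i) and~\eqref{eq:ya}, the expected number of realised layouts is at most
\[N\pi e^{o(k)}\exp\big(\ell^2e^{O(\sqrt L)}/n\big)=\mu e^{o(k)}.\]
This tends to $0$ by~\eqref{eq:mu}, so whp there is no $k$-witness.
\end{proof}

For the lower bound, put $h_0=\eps/(4q)$ and $k=\lfloor k_0-h_0\rfloor$. Then $\mu=e^{\Omega(k)}$ by~\eqref{eq:mu}.

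\begin{LEMMA}\label{lem:second}
The expected number of ordered pairs of subwitnesses, equal or not, with more than $h_0$ common vertices is $o(\mu^2)$.
\end{LEMMA}
\begin{proof}
Let $\delta>0$ be small in terms of $\eps$. Two proper layouts are \emph{close} if they share at least $2\ell-\delta k$ vertices and at least $z-\delta k^2$ zero pairs. Two frames are close if they can be refined to close layouts.

First consider two layouts which are not close, with $j>h_0$ common vertices and $z'$ common zero pairs. Then $qz'\le(1-c)jL$ for some $c=c(\delta)>0$. This follows from Lemma~\ref{lem:phi} if $j<2\ell-\delta k$. Otherwise $z'<z-\delta k^2$, and~\eqref{eq:z} gives $qz'\le jL-\delta kL$. The number of pairs of layouts with $j$ common vertices is at most
\[N^2\binom{2\ell}{j}(2\ell/n)^j\le N^2e^{-jL+O(j\log L)}.\]
Since $jL=\Omega(k)$, Lemma~\ref{lem:blocks}(ii) shows that pairs of frames which are not close contribute at most $\mu^2\sum_{j>h_0}e^{-cjL/2}=o(\mu^2)$.

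Now fix a frame $Q=(A,S,T,B)$, and let $Q'=(A',S',T',B')$ be close to it. We claim that there are only $\exp(O(\sqrt\delta\log(1/\delta))k)$ possibilities for the intersections of the four parts of $Q'$ with $V(Q)$. Let $H$ and $H'$ be the graphs of zero pairs of two close refinements, so that
\[\sum_v|N_H(v)\triangle N_{H'}(v)|\le4\delta k^2.\]
In $H$, the \emph{outer} vertices $A\cup B$ have degree $\ell$. For each $t$, at most $2t$ \emph{inner} vertices, those in $S\cup T$, have degree at least $\ell-t$. Thus any $x$ inner vertices have degree sum at most $x\ell-x^2/4$, and the same holds in $H'$. It follows that at most $4\sqrt\delta k$ vertices are inner in one frame and outer in the other.

In particular, at least $k/5$ vertices of $A'$ are outer in $Q$, and one of them satisfies $|N_H(v)\triangle N_{H'}(v)|\le20\delta k$. Here $N_{H'}(v)=T'\cup B'$, while $N_H(v)$ is $T\cup B$ or $A\cup S$. So each of $V(Q')$, $A'\cup B'$ and $T'\cup B'$ differs in $O(\sqrt\delta k)$ vertices from one of at most two sets determined by $Q$. This proves the claim.

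Fix these intersections, and suppose that the parts of $Q'$ have $x_1,\dots,x_4$ vertices outside $V(Q)$. If $Q'$ is a subwitness, then its new vertices in $S'$, $T'$, $A'$, $B'$ have no neighbours in
\[B',\qquad A',\qquad T'\cap V(Q),\qquad S'\cap V(Q),\]
respectively. Each of these sets has at least $a$ vertices, as $r-\delta k\ge a$. The pairs involved are distinct and do not lie inside $V(Q)$. Given that $Q$ is a subwitness, the expected number of subwitnesses $Q'$ with these intersections is therefore at most
\[\prod_{i=1}^4\frac{(ny^a)^{x_i}}{x_i!}\le e^{4ny^a}=e^{o(k)}.\]
Close pairs thus contribute at most $\mu\exp(O(\sqrt\delta\log(1/\delta))k)$, which is $o(\mu^2)$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:value}]
Set aside two disjoint sets $R_1,R_2$ of $\lceil nL^{-1/4}\rceil$ vertices each, and work in the rest of the graph with the same $a$ and $k$. This changes $n$ by a factor $1-o(1)$, which affects none of the estimates above.

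We use a planting argument, similar to that in~\cite{mnsz}. Let $X$ count the subwitnesses, and condition on a fixed frame $Q$ being one. By symmetry, the conditional probability that $X\le\theta\mu$ is $\E[X\mathbf 1_{X\le\theta\mu}]/\mu\le\theta$. By Lemma~\ref{lem:second}, the conditional expected number of subwitnesses sharing more than $h_0$ vertices with $Q$ is $o(\mu)$. Hence whp some subwitness shares at most $h_0$ vertices with $Q$.

The graph outside $V(Q)$ is unaffected by the conditioning. So, unconditionally, whp there are disjoint sets $A,S,T,B$ which satisfy the adjacency conditions of a subwitness, with
\[|A|,|B|\le a,\qquad |S|=|T|,\qquad |A|+|S|+|B|\ge k-h_0.\]

Order $A$ as $s_1,s_2,\dots$ and expose the edges to $R_1$. For each $j$, we look for a vertex $t_j\in R_1$ whose first neighbour in this sequence is $s_j$. By~\eqref{eq:ya}, the expected number of failures is at most
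\[\sum_{j\le a}\exp\big(-|R_1|py^{j-1}\big)\le\sum_{i\ge0}\exp\big(-\Omega(L^{1/4})e^{qi}\big)=o(1/q).\]
Symmetrically, we find rows in $R_2$ for the columns in $B$. Whp there are at most $h_0$ failures in total. Discarding them leaves a witness of order at least $k-2h_0>k_0-\eps/q-1$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
A triangular pair of disjoint sets has a unique perfect matching. Given a perfect matching $\{s_it_i\}$, draw an arc $j\to i$ whenever $s_i\sim t_j$ and $i\ne j$. The matching can be ordered as a witness exactly when this digraph is acyclic. Hence $\tau(m)=m!\,p^mA_m$, where $A_m$ is the probability that the binomial random digraph on $m$ vertices is acyclic. Inclusion--exclusion over sets of sources, as in Robinson~\cite{robinson}, gives
\[\sum_{j=0}^m(-1)^j\binom mjy^{j(m-1)}A_{m-j}=0\qquad(m\ge1).\]
As $A_m=m!\,y^{\binom m2}c_m$, this says that $\sum_mc_mx^m=1/\Phi(x)$.

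The entire function $\Phi$ has order zero, and it is classical that all its zeros $\rho=\rho_1\le\rho_2\le\cdots$ are real and positive (see~\cite{mfb}). Thus $\Phi(x)=\prod_i(1-x/\rho_i)$ with $\sum_i1/\rho_i=1$. Expanding $1/\Phi$ gives $c_m\ge\rho^{-m}$. Evaluating it at $x=(1-\eta)\rho$ gives $c_mx^m\le e^{\rho/\eta}$. The choice $\eta=(pb)^{-1/2}$ yields the upper bound on $c_m$, once we know that $\rho=O(1/p)$.

Precise asymptotics for $\rho$ are known~\cite{dprrw}, but the following argument suffices. The function $u=-\Phi'/\Phi=\sum_i1/(\rho_i-x)$ increases from $1$ to $\infty$ on $[0,\rho)$. Since $\Phi'(x)=-\Phi(yx)$, we have $u(x)=\exp\int_{yx}^xu$. Therefore
\[epx\,u(yx)\le e^{px\,u(yx)}\le u(x)\le e^{px\,u(x)}.\]
At the point where $u(x)=e$, the last inequality gives $\rho\ge x\ge1/(ep)$. Applying the first two at $x=y\rho,\dots,y^m\rho$ gives
\[(epy^m\rho)^m\le u(y\rho)\le\sum_i\frac1{p\rho_i}=\frac1p.\]
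So $1\le ep\rho\le y^{-m}p^{-1/m}$, and we take $m=\lceil p^{-1/2}\rceil$.
\end{proof}

\section{Two-point concentration}\label{sec:two}

Assume that $p\gg n^{-2/3}\log^{4/3}n$. Then $L=\Theta(\log n)$ and $k^2\sqrt p/n\to0$. Writing $w=w(\gnp)$, we will prove that
\begin{equation}\label{eq:goal}
\pr{w\ge k}\,\pr{w\le k-2}\to0
\end{equation}
for every sequence $k=k(n)$. By Theorem~\ref{thm:value}, we may assume that $|k-k_0|\le1/q$.

The idea is to examine the event that there is a $k$-witness and that all $(k-1)$-witnesses lie in nearly the same place. Deleting one vertex shows that this event is unlikely. On the other hand, Reimer's lemma shows that it is at least as likely as the product in~\eqref{eq:goal}, up to $o(1)$.

Fix a sufficiently small absolute constant $\eta\in(0,1/2000)$. For a $k'$-witness $W$ with $k'\in\{k-1,k\}$, the \emph{core entries} are the rows $s_i$ with $i\le k'-a$ and the columns $t_i$ with $i>a$. They form a vertex set $C(W)$ of size at most $1.42k$. Call $W$ \emph{tidy} if it has at most $3\eta k$ doubled vertices.

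\begin{LEMMA}\label{lem:typical}
Whp, every $k'$-witness $W$ with $k'\in\{k-1,k\}$ has the following properties.

\emph{(i)} If $Y\subseteq C(W)$ and $|Y|\ge k/3$, then at most $\eta k$ vertices outside $C(W)$ have no neighbour in $Y$.

\emph{(ii)} For every set $U$ with $|U|\le1.42k$, there is a tidy $k'$-witness with the same core and at most $|C(W)\cap U|+2\eta k$ vertices in $U$.
\end{LEMMA}
\begin{proof}
We use the bound
\begin{equation}\label{eq:sets}
\sum_{i\le u}\binom ni\le e^{uL}(1+e^{-L})^n\le e^{uL+1/q}.
\end{equation}
The core carries a layout whose zero pairs are non-edges. A given vertex set carries at most $(M+2)^{4k}=e^{o(kL)}$ layouts. By~\eqref{eq:z}, the expected number of such layouts with at most $u$ vertices is at most $e^{(u-2\ell)L+o(kL)}$. Hence whp every core has at least $2(k'-a)-\eta k$ vertices.

If (i) fails, then some such layout has a subset $Y$, $|Y|\ge k/3$, with no edges to some $x=\lceil\eta k\rceil$ outside vertices. The expected number of these configurations is at most $e^{o(kL)}e^{xL}e^{-qxk/3}$. This is $o(1)$, because $qk/3>1.1L$.

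For (ii), take distinct vertices $v_1,\dots,v_a$ and a set $U'$ of at most $4k$ vertices containing them. Call $j$ bad if no vertex outside $U'$ has $v_j$ as its first neighbour in the sequence. If more than $\eta k$ indices are bad, then at least $\eta k/3$ bad indices satisfy $j\le a-\eta k/2$, and for these $py^{j-1}\ge pe^{-L+\eta L}$. A given set of $\eta k/3$ such indices is bad with probability at most $\exp(-\Omega(ke^{\eta L}))$. There are only $n^{O(k)}=e^{O(kL)}$ choices in all. So whp no sequence and set have more than $\eta k$ bad indices.

Apply this to $s_1,\dots,s_a$ and $U'=V(W)\cup U$. We can replace all but $\eta k$ of $t_1,\dots,t_a$ by distinct vertices outside $U'$. Then replace the last $a$ rows in the same way, using $t_{k'},t_{k'-1},\dots$ and avoiding $U$ and the current witness. The new witness has at least $|C(W)|+2a-2\eta k\ge2k'-3\eta k$ vertices, so it is as required.
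\end{proof}

Let $\cA$ be the family of graphs with a tidy $k$-witness. By Lemma~\ref{lem:typical}(ii), $\pr{\cA}=\pr{w\ge k}-o(1)$. Let $\cB$ be the family of graphs for which there is a set $U$, $|U|\le1.42k$, containing at least $1.41k$ vertices of every $(k-1)$-witness.

\begin{LEMMA}\label{lem:cavity}
$\pr{\cA\cap\cB}=o(1)$.
\end{LEMMA}
\begin{proof}
A \emph{hole of size $m$} is an ordered pair $(X,Y)$ of disjoint sets with no edges between them, where $|X|,|Y|\le k/2$ and $|X|+|Y|=m$. We only consider $m\ge m_0=\lceil0.95k\rceil$, so both parts have at least $0.45k$ vertices. A hole is \emph{near} a witness $W$ if at most $k/10$ of its vertices lie outside $C(W)$. Let $I=\{m_0+1,\dots,k-1\}$.

For a vertex $v$, let $W_v$ be the first $(k-1)$-witness of $G-v$ in some fixed order. For $m\in I$, consider the holes of size $m-1$ in $G-v$ which are near $W_v$. Let $\xi_{v,m}$ be the proportion of them in which at least one part contains no neighbour of $v$. We set $\xi_{v,m}=0$ if $W_v$ or such holes do not exist. These holes are determined by $G-v$, so $\E\xi_{v,m}\le2y^{0.45k}\le2e^{-1.5L}$. Thus
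\begin{equation}\label{eq:xi}
\Xi=\frac1{|I|}\sum_{m\in I}\sum_v\xi_{v,m}\qquad\text{satisfies}\qquad\E\Xi\le2ne^{-1.5L}\le ke^{-L/2}.
\end{equation}

Now suppose that $G\in\cA\cap\cB$ has the properties in Lemma~\ref{lem:typical}. By (ii), the core of every $(k-1)$-witness has at least $1.4k$ vertices in the set $U$ given by $\cB$. Hence $|C(W')\setminus C(W'')|\le0.04k$ for any two $(k-1)$-witnesses $W',W''$.

If a hole is near $W'$, then each part has at least $k/3$ vertices in $C(W')$. By (i), each part has at most $\eta k$ vertices outside $C(W')$, so the hole is also near $W''$. Thus the same holes are near every $(k-1)$-witness. Let $N_m$ be the number of them of size $m$. By~\eqref{eq:sets},
\[N_m\le3^{2k}e^{2\eta kL+2/q}\le e^{3\eta kL}.\]
The first half of the rows and the second half of the columns of a $(k-1)$-witness form such a hole, so $N_m\ge1$ for $m_0\le m\le k-1$. As $|I|\ge k/25$, the AM--GM inequality gives
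\[\frac1{|I|}\sum_{m\in I}\frac{N_m}{N_{m-1}}\ge\left(\frac{N_{k-1}}{N_{m_0}}\right)^{1/|I|}\ge e^{-75\eta L}.\]

Fix a tidy $k$-witness. Each hole counted by $N_m$ contains at least $0.9k$ vertices $v$ which are not doubled in this witness. For each of them $W_v$ exists, and removing $v$ from the hole gives a hole counted in the numerator of $\xi_{v,m}$. A given vertex and smaller hole arise in this way at most twice, and the denominator of $\xi_{v,m}$ is at most $N_{m-1}$. Therefore
\[\sum_v\xi_{v,m}\ge0.45k\,N_m/N_{m-1},\qquad\text{and so}\qquad\Xi\ge0.45ke^{-75\eta L}.\]
By~\eqref{eq:xi} and Markov's inequality, this has probability $o(1)$.
\end{proof}

For the opposite estimate we need Reimer's lemma. Given $A,B\subseteq\{0,1\}^D$, let $A\,\square\,B$ be the set of $x$ for which there is $K\subseteq D$ such that all points agreeing with $x$ on $K$ lie in $A$, and all points agreeing with $x$ on $D\setminus K$ lie in $B$. Let $\bar B=\{\mathbf1-x:x\in B\}$. Reimer~\cite{reimer} proved that
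\[|A\,\square\,B|\le|A\cap\bar B|\]
(see~\cite[Section 1.2]{bj} for this formulation). The following consequence is a variant of the dual BKR inequality of Kahn, Saks and Smyth~\cite{kss}.

\begin{LEMMA}\label{lem:dual}
Let $G,G'$ be independent copies of $\gnp$, and let $G'_F$ agree with $G$ on a set of pairs $F$ and with $G'$ elsewhere. Consider the event that there is a set of pairs $K$ such that all graphs agreeing with $G$ on $K$ lie in $\cA$, and $G'_F\in\cB$ for all $F\subseteq K$. Its probability is at most $\pr{\cA\cap\cB}$.
\end{LEMMA}
\begin{proof}
Condition on $G\cap G'$ and on $D=G\triangle G'$. Then $G$ is a uniform point $x\in\{0,1\}^D$, and $G'$ is $\mathbf1-x$. Let $A$ and $B$ be the subsets of this cube given by $\cA$ and $\cB$. If $x'$ agrees with $x$ on $D\setminus K$, then $\mathbf1-x'$ is $G'_F$ for some $F\subseteq K$. So the event implies that $x\in A\,\square\,\bar B$, and $|A\,\square\,\bar B|\le|A\cap B|$.
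\end{proof}

We will take $K$ to consist of the diagonal and zero pairs of a witness.

\begin{LEMMA}\label{lem:robust}
Fix a graph $G$ with a tidy $k$-witness $W$, and let $K$ be the set of diagonal and zero pairs of $W$. Let $G'$ be a copy of $\gnp$. The probability that $w(G')\le k-2$ and $G'_F\notin\cB$ for some $F\subseteq K$ is $o(1)$, uniformly in $G$ and $W$.
\end{LEMMA}
\begin{proof}
Call $J\subseteq V(W)$ \emph{light} if $|J\cap C(W)|<1.41k$, and let $z(J)$ be the number of zero pairs inside $J$.

\begin{CLAIM}\label{cl:light}
There is an absolute constant $c>0$ such that $qz(J)\le(1-c)|J|L$ for every light set $J$.
\end{CLAIM}

If $|J|\le k/2$, this follows from $z(J)\le|J|^2/2$ and $qk/4<0.9L$. Otherwise $J$ contains $j'\le(1+6\eta)|J|$ rows and columns, of which $j_1\le1.412k$ are core entries. Every other entry forms zero pairs only with core entries, and with at most $a$ of them. By Lemma~\ref{lem:phi}, for an absolute constant $c'\in(0,1/2)$,
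\[qz(J)\le(1-c')j_1L+(j'-j_1)\,q\min(a,j_1).\]
Recall that $qa\le L$. If $j_1\le a/2$, the right-hand side is at most $(1-c')j'L$. If $j_1>a/2\ge j'/16$, it is at most $(1-c'/16)j'L$. The claim follows, as $\eta$ is small.

Suppose now that the event in the lemma occurs. Trying $U=C(W)$ in the definition of $\cB$, we see that some $G'_F$ has a $(k-1)$-witness with fewer than $1.41k$ vertices in $C(W)$. Restrict $F$ to the pairs inside this witness, and then pass to a minimal subset for which $w(G'_F)\ge k-1$.

The resulting $F$ is non-empty, and its vertex set $J$ is light. By minimality, $G'$ disagrees with $G$ on every pair of $F$. Moreover, \emph{every} $(k-1)$-witness of $G'_F$ uses all pairs of $F$, with diagonal pairs as diagonal pairs and zero pairs as zero pairs.

Fix $F$, with $j$ vertices, $f$ diagonal pairs and $g$ zero pairs. On the graphs which disagree with $G$ throughout $F$, the map $G'\mapsto G'_F$ is injective, and $G'$ is $(p/y)^g(y/p)^f$ times as likely as its image.

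Next we bound the probability that $\gnp$ has a $(k-1)$-witness and that all its $(k-1)$-witnesses use $F$. Pick one witness and relabel the vertices at random. The diagonal pairs of $F$ form $j-f$ paths on $J$, counting isolated vertices. So at most $(2k)^{j-f}2^f$ injections of $J$ into the witness send them to diagonal pairs. The probability is thus at most $2^jk^{j-f}/(n)_j\le(4k/n)^jk^{-f}$. Altogether, the event in the lemma has probability at most
\begin{equation}\label{eq:sumF}
\sum_F\left(\frac{4k}n\right)^j(pk)^{-f}\left(\frac py\right)^g,
\end{equation}
where the sum is over non-empty $F\subseteq K$ with a light vertex set. Note that $pk\ge1$.

For $j>1/p$, there are at most $\binom{2k}j\le O(L)^j$ choices of $J$, and at most $2^j$ choices of the diagonal pairs in it. Summing over the zero pairs gives a factor $(1+p/y)^{z(J)}=e^{qz(J)}$. By Claim~\ref{cl:light} and~\eqref{eq:ya}, these terms of~\eqref{eq:sumF} add up to at most $\sum_{j\ge1}\big(O(L^2)e^{-cL}\big)^j=o(1)$.

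For $2\le j\le1/p$, the set $J$ and the diagonal pairs are specified by the first vertices and the lengths of $j-f$ paths. This leaves at most $\binom{2k}{j-f}2^j\le(4e)^j(k/j)^{j-f}$ choices. There are at most $j^{2g}/g!$ choices for the zero pairs. So the terms with given $j,f,g$ contribute at most
\[\left(\frac{16ek^2}{jn}\right)^j\left(\frac j{pk^2}\right)^f(pj)^g\,\frac{(j/y)^g}{g!}.\]
Here $j/(pk^2)\le pj\le1$, and $f+g\ge j/2$ because $F$ covers $J$. Summing over $f$, $g$ and $j$ gives at most $\sum_{j\ge2}\big(O(k^2\sqrt p/n)\big)^j=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $G\in\cA$ and $K$ comes from a tidy $k$-witness of $G$, then every graph agreeing with $G$ on $K$ lies in $\cA$. Lemmas~\ref{lem:robust}, \ref{lem:dual} and~\ref{lem:cavity} therefore give
\[\pr{\cA}\big(\pr{w\le k-2}-o(1)\big)\le\pr{\cA\cap\cB}=o(1),\]
which proves~\eqref{eq:goal}. Hence $\theta=\max_k\pr{w\ge k}\pr{w\le k-2}$ tends to $0$. Let $k$ be the largest integer with $\pr{w\ge k}>\sqrt\theta$. Both $\pr{w\ge k+1}$ and $\pr{w\le k-2}$ are at most $\sqrt\theta$, so whp $w\in\{k-1,k\}$.
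\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anti}]
Let $m=\lceil10n\sqrt p\rceil$ and $p_i=p(1+i/m)$ for $0\le i\le m$. The relative entropy between consecutive models $G_{n,p_i}$ is at most $\binom n2(p/m)^2/(p(1-2p))\le1/100$. By Pinsker's inequality, their total variation distance is below $1/10$.

Suppose that every $p_i$ has an interval of length $\sigma/10$ and probability at least $2/3$. Then consecutive intervals meet, so they all lie in an interval of length $(m+1)\sigma/10=(1+o(1))\log(np)/p$. But by Theorem~\ref{thm:value}, the typical values at $p$ and $2p$ differ by $(1+1/\sqrt2+o(1))\log(np)/p$, a contradiction.
\end{proof}

\section{The random regular graph}\label{sec:reg}

We deduce Theorem~\ref{thm:reg} by comparing degree sequences, in the spirit of the work of Frieze and \L uczak on the independence number~\cite{fl}. For a multigraph, $w$ refers to the underlying simple graph. By Lemma~\ref{lem:witness}, changing one pair changes $w$ by at most $1$, and changing the edges at one vertex changes it by at most $2$. Let $H(\mathbf d)$ denote the configuration model with degree sequence $\mathbf d$.

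\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $x_d=\big((2+\sqrt2)\log d-\sqrt2\log\log d+1+\sqrt2\big)/d$. For all large $d$ and all $n\ge n_0(d)$, we have $|w(G_{n,d/n})-x_dn|\le\eps n/(4d)$ with probability at least $1/2$. Otherwise, a sequence of exceptions with $d\to\infty$ and $n\ge d^2$ would contradict Theorem~\ref{thm:value}. Fix a large $d$. By Azuma's inequality with vertex exposure, the same estimate holds whp with an additional error $o(n)$.

Let $G^*$ be the multigraph formed by $dn/2$ independent uniform ordered pairs of vertices. It can be coupled with $G_{n,d/n}$ so that whp they differ in $o(n)$ edges. Given its degree sequence $\mathbf d=(d_v)$, it is distributed as $H(\mathbf d)$. Call $v$ \emph{heavy} if $|d_v-d|>d^{2/3}$. The empirical degree distribution converges, along with its mean, to the Poisson distribution with mean $d$. So whp
\begin{equation}\label{eq:deg}
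\Delta:=\frac12\sum_v|d_v-d|\ge\frac{n\sqrt d}4,\qquad\sum_{v\text{ heavy}}(d+d_v)\le\frac n{d^2}.
\end{equation}
Put $k=\lceil2x_dn\rceil$, $\bar w=\min(w,k)$ and $\mathbf r=(d,\dots,d)$.

\begin{CLAIM}
If $\mathbf d$ has sum $dn$ and satisfies~\eqref{eq:deg}, then
\[|\E\bar w(H(\mathbf d))-\E\bar w(H(\mathbf r))|=O(nd^{-7/6}\log^2d),\]
with an absolute implied constant.
\end{CLAIM}

Let $\mathbf a,\mathbf b$ be the two sequences, in either order, and start from $H(\mathbf a)$. At each vertex with $a_v>b_v$, select $a_v-b_v$ half-edges at random. Each vertex with $a_v<b_v$ has $b_v-a_v$ vacant places. Move the $\Delta$ selected half-edges to the $\Delta$ vacant places by a random bijection, keeping the pairing. The result is distributed as $H(\mathbf b)$.

Before moving anything, fix a witness of order $\bar w(H(\mathbf a))$ and delete the at most $2n/d^2$ indices involving heavy vertices. Let $U$ be the remaining vertex set, so that $|U|\le2k$. A half-edge at a vertex which is not heavy moves with probability at most $2d^{-1/3}$. So we lose $O(kd^{-1/3})$ diagonal edges in expectation.

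A moved half-edge lands in $U$ with probability at most $\beta=2kd^{2/3}/\Delta$, and two of them both do so with probability at most $\beta^2$. The expected number of half-edges at $U$ whose partner moves is at most $4kd\cdot2d^{-1/3}+n/d^2=O(kd^{2/3})$. Hence the expected number of new edges inside $U$ is at most
\[O(kd^{2/3})\beta+\Delta\beta^2=O(k^2d^{4/3}/\Delta)=O(nd^{-7/6}\log^2d).\]
Each lost or new edge costs at most one index of the witness, which proves the claim.

Averaging over $\mathbf d$, we get $|\E\bar w(H(\mathbf r))-x_dn|\le\eps n/(2d)$ for large $d$ and $n$. Switching two pairs of the configuration changes $\bar w$ by at most $4$. So whp $\bar w(H(\mathbf r))$ is within $o(n)$ of its mean, by~\cite[Theorem 2.19]{wormald}. We may assume that $\eps<1$, and then $\bar w<k$, so that $w=\bar w$. Finally, $H(\mathbf r)$ is simple with probability bounded away from $0$, and conditioned on this it is $G_{n,d}$.
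\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item Theorem~\ref{thm:two} and Proposition~\ref{prop:anti} leave a gap of a factor $\log^{2/3}n$, which we have not been able to close. We expect two-point concentration whenever $p\gg(\log n/n)^{2/3}$. Our extra logarithms come from the terms of~\eqref{eq:sumF} in which $F$ is a single zero pair.
\item For $p\to0$, we locate the two values in Theorem~\ref{thm:two} only to within $o(1/p)$. It would be interesting to identify them exactly.
\item We have not treated $p\to1$, nor random regular graphs whose degree grows with $n$.
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{aim} AIM Minimum Rank -- Special Graphs Work Group, Zero forcing sets and the minimum rank of graphs, \emph{Linear Algebra Appl.} 428 (2008), 1628--1648.
\bibitem{bbemp} D. Bal, P. Bennett, S. English, C. MacRury and P. Pra\l at, Zero forcing number of random regular graphs, arXiv:1812.06477.
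\bibitem{bj} J. van den Berg and J. Jonasson, A BK inequality for randomly drawn subsets of fixed size, arXiv:1105.3862.
\bibitem{bh} T. Bohman and J. Hofstad, Two-point concentration of the independence number of the random graph, \emph{Forum Math. Sigma} 12 (2024), e24.
\bibitem{be} B. Bollob\'as and P. Erd\H{o}s, Cliques in random graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 80 (1976), 419--427.
\bibitem{bresar} B. Bre\v{s}ar et al., Grundy dominating sequences and zero forcing sets, \emph{Discrete Optim.} 26 (2017), 66--77.
\bibitem{bg} D. Burgarth and V. Giovannetti, Full control by locally induced relaxation, \emph{Phys. Rev. Lett.} 99 (2007), 100501.
\bibitem{dprrw} S. Dovgal, \'E. de Panafieu, D. Ralaivaosaona, V. Rasendrahasina and S. Wagner, The birth of the strong components, \emph{Random Structures Algorithms} 64 (2024), 170--266.
\bibitem{frieze} A. Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990), 171--175.
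\bibitem{fl} A. Frieze and T. \L uczak, On the independence and chromatic numbers of random regular graphs, \emph{J. Combin. Theory Ser. B} 54 (1992), 123--132.
\bibitem{ijr} Z. Izhakian, S. Janson and J. Rhodes, Superboolean rank and the size of the largest triangular submatrix of a random matrix, arXiv:1109.5503.
\bibitem{kss} J. Kahn, M. Saks and C. Smyth, The dual BKR inequality and Rudich's conjecture, \emph{Combin. Probab. Comput.} 20 (2011), 257--266.
\bibitem{kks} T. Kalinowski, N. Kam\v{c}ev and B. Sudakov, Zero forcing number of graphs, arXiv:1705.10391.
\bibitem{matula} D. Matula, The largest clique size in a random graph, Technical report, Southern Methodist University, 1976.
\bibitem{mfb} G. Morris, A. Feldstein and E. Bowen, The Phragm\'en--Lindel\"of principle and a class of functional differential equations, in \emph{Ordinary Differential Equations}, Academic Press, 1972.
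\bibitem{mnsz} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, A second moment proof of the spread lemma, preprint, 2022.
\bibitem{reimer} D. Reimer, Proof of the van den Berg--Kesten conjecture, \emph{Combin. Probab. Comput.} 9 (2000), 27--32.
\bibitem{robinson} R. Robinson, Counting labeled acyclic digraphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973.
\bibitem{wormald} N. Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 239--298.
\end{thebibliography}

\end{document}
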